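\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Homeomorphic locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed locally symmetric spaces can be homeomorphic without being
diffeomorphic, even when the universal cover is irreducible. We also
classify a family of products of lens spaces with $S^3$ in the
topological, PL and smooth categories. It follows that the
Hauptvermutung fails for locally symmetric spaces.
\end{abstract}

\maketitle

\section{Introduction and linear examples}

This paper answers the following question: \emph{are homeomorphic closed
locally symmetric spaces diffeomorphic, or at least PL homeomorphic?}

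The classical rigidity theorems give a positive answer in many cases.
It holds for flat manifolds by Bieberbach, for irreducible spaces of
noncompact type by Mostow \cite{Mo} and the classification of surfaces,
and for spherical space forms by de Rham \cite{dR} together with the
topological invariance of torsion \cite{Ch}. Kwasik and Schultz
\cite{KwS} extended the last result to products of space forms with
tori. We show that it does not extend to irreducible spaces of compact
type.

\begin{thm}\label{A}
There are two free isometric actions of the cyclic group of order
$8191$ on $SU(29)$, with its bi-invariant metric, whose quotients are PL
homeomorphic but not diffeomorphic. One quotient is parallelizable and
the other is not.
\end{thm}

Among products even the PL structure can vary. Let $\xi$ be the standard
complex character of a cyclic group. For $n$ odd and
$0\le s\le (n-1)/2$ put
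$$L_s=S\bigl(2s\,\xi^3\oplus(n-2s)\,\xi\bigr)\big/(\Z/8).$$
Every lens space of dimension $2n-1$ with fundamental group $\Z/8$ is
isometric to exactly one $L_s$. Indeed, its weights are $\pm1$ or
$\pm3$, and a change of generator interchanges the two kinds.

\begin{thm}\label{B}
Let $n\ge27$ be odd.
\begin{enumerate}
\item The manifolds $L_s\times S^3$ are all homeomorphic.
\item $L_s\times S^3$ and $L_{s'}\times S^3$ are PL homeomorphic if and
only if $s\equiv s'\pmod 2$.
\item They are diffeomorphic if and only if $s=s'$.
\end{enumerate}
\end{thm}

In the last section we show that a single PL manifold can underlie
arbitrarily many pairwise non-diffeomorphic \emph{homogeneous} locally
symmetric spaces. The manifolds in all three results carry Einstein
metrics with nonnegative curvature operator.

The closest earlier result is due to Kreck and Stolz \cite{KrS}, who
found homogeneous $7$-manifolds that are homeomorphic but not
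diffeomorphic. These differ by exotic spheres and are not locally
symmetric. Exotic smoothings of spaces of noncompact type were
constructed in \cite{FJ} and \cite{O}, but those smoothings are not
locally symmetric either.

We use two known sources of flexibility. One is Milnor's observation
\cite{Mi2} that the numerators of the Hirzebruch polynomials allow
torsion Pontryagin classes to change under a PL homeomorphism. The other
is the behaviour of the representations $2\xi$ and $2\xi^3$ of $\Z/8$
which underlies the nonlinear similarities of Cappell and Shaneson
\cite{CS}. Either one leads quickly to reducible examples with different
tangent bundles, as in Example \ref{twelve}. The work lies in obtaining
irreducible examples and in distinguishing PL structures. Stabilizing
lens spaces by spheres goes back to \cite{Mi1}.

The proofs have three steps. In section 2 we construct the homotopy
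equivalences. In section 3 we compute their normal invariants and deform
them to homeomorphisms by surgery. For Theorem \ref{B} we must then show
that no other homotopy equivalence does better. This is done in section
4, by bounding the normal invariants of self-equivalences with an
unstable Adams operation.

Our examples are only locally symmetric. We do not settle the question
for globally symmetric spaces, or for compact Lie groups.
\medskip

We finish this section with the two actions of Theorem \ref{A}. The
number $p=2^{13}-1=8191$ is prime, and $p-1$ is divisible by $14$ and
$15$. Let $C=\Z/p$, let $\mu_d\subset\F_p^\times$ be the subgroup of
order $d$, and set
$$W=\bigoplus_{w\in\mu_{15}}\xi^w,\qquad U=\bigoplus_{u\in\mu_{14}}\xi^u .$$
In both cases the weights have integer lifts with sum zero. Fixing such
lifts, we regard $W$ and $U$ as special unitary representations of
$S^1\supset C$. Write $SU=SU(29)$, a manifold of dimension $840$. A pair
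$(\rho,\rho')$ of homomorphisms $S^1\to SU$ defines an isometric action
$y\mapsto\rho(z)\,y\,\rho'(z)^{-1}$ on $SU$. Let $X$ and $X'$ be the
quotients by $C$ for the pairs
\begin{equation}\label{pairs}
(W\oplus1^{14},\,1^{29})\quad\text{and}\quad(W\oplus U,\,1^{15}\oplus U).
\end{equation}
For $1\ne z\in C$ the eigenvalue $1$ has different multiplicities in
$\rho(z)$ and $\rho'(z)$, so both $C$-actions are free. Left translation
identifies the tangent bundle of the quotient with the flat bundle
associated to $\mathrm{Ad}\circ\rho'$. In particular $X$ is
parallelizable.

Throughout, a representation and its associated flat bundle are denoted
by the same symbol, and $x=c_1(\xi)$.

\section{Homotopy classification}

\begin{prop}\label{heq}
There is a homotopy equivalence $f:X\to X'$ which is the identity on
$\pi_1=C$ and lifts to a map $SU\to SU$ homotopic to the identity. In
$H^*(X';\Z_{(p)})$ we have $x^{14}\ne0$ and $x^{15}=0$.
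\end{prop}

\begin{proof}
Let $s_i\in H^{2i}(BSU;\Z)$ be the $i$th power sum of the Chern roots,
and let
$$s=(s_2,\dots,s_{29}):BSU\to P=\prod_{i=2}^{29}K(\Z,2i).$$
Since $s_i=\pm i\,c_i$ modulo decomposables, $s$ is a rational
equivalence and an isomorphism on mod $p$ cohomology in degrees below
$2p+2$. Hence the homotopy fibre $F$ of $\Omega s$ is simply connected,
and $\pi_j(F)$ is finite of order prime to $p$ for $j\le 841$.

The homotopy quotient of $SU$ by the circle action $(\rho,\rho')$ is the
homotopy equalizer of $B\rho,B\rho':BS^1\to BSU$. Composition with $s$
maps it to the homotopy fibre of
$$s(\rho)-s(\rho'):BS^1\to P .$$
This is a map over $BS^1$, equal to $\Omega s$ on fibres. Power sums are
additive, so $s(\rho)-s(\rho')=s(W)$ for both pairs in (\ref{pairs}). We
may therefore identify the two targets by an equivalence over $BS^1$
which is the identity on the fibre $\Omega P$. Restricting to $BC$, we
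obtain maps
$$X\longrightarrow E\longleftarrow X'$$
over $BC$, where $E$ is the homotopy fibre of $s(W):BC\to P$. Both have
homotopy fibre $F$. They are pulled back from fibrations with simply
connected base, so $\pi_1(E)$ acts trivially on $\pi_*(F)$. Their
composites with the covering maps $\pi:SU\to X$ and $\pi':SU\to X'$ are
homotopic.

Replace $X$ by the mapping cylinder of $\pi$, which has dimension $841$.
Then $\pi'$ is a partial lift of $X\to E$ to $X'$, and the obstructions
to extending it lie in $H^{j+1}(X,SU;\pi_j(F))$. The deck
transformations are homotopic to the identity, so $\pi$ is an
isomorphism on homology with coefficients in $\Z[1/p]$. Thus all the
obstruction groups vanish. We obtain $f$ over $BC$ with
$f\pi\simeq\pi'$, which proves the first statement.

In $H^*(BC;\Z)$ we have $s_i(W)=0$ for $0<i<15$ and $s_{15}(W)=15x^{15}$.
So $x^{15}$ vanishes on $E$, while $E\to BC$ has a section over the
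$29$-skeleton and therefore $x^{14}\neq0$ on $E$. The map $X'\to E$ is
an isomorphism on $p$-local cohomology in these degrees.
\end{proof}

For lens spaces we use the classical facts (see \cite[\S29]{Co}). Let
$V$ and $V'$ be free complex representations of $\Z/m$ of the same
dimension $n\ge2$, with weights $a_i$ and $a_i'$. Consider maps
$S(V)\to S(V')$ which are equivariant with respect to the automorphism
$z\mapsto z^c$. They are classified up to equivariant homotopy by their
degree, and the degrees which occur are the integers congruent to
$c^n\prod a_i'/\prod a_i$ modulo $m$.

As $9\equiv1\pmod 8$, there is a $\Z/8$-map of degree one
$$\beta:S(2\xi)\to S(2\xi^3).$$
For $s\le s'$, the join of $s'-s$ copies of $\beta$ with an identity map
gives a homotopy equivalence $f_{s,s'}:L_s\to L_{s'}$.

\begin{lm}\label{lens}
Every homotopy equivalence $L_s\to L_{s'}$ is homotopic to $f_{s,s'}$ or
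to its composite with complex conjugation. Moreover, there is an
equivariant homotopy
\begin{equation}\label{nine}
\beta(z_1^9,z_2)\simeq(z_1^3,z_2^3)
\end{equation}
of maps $S(2\xi)\to S(2\xi^3)$, where vectors are normalized to length one.
\end{lm}

\begin{proof}
Since $n$ is odd, an equivalence inducing $z\mapsto z^c$ has degree
congruent to $c$ modulo $8$. Hence $c=\pm1$, and $c$ determines the
degree. Both sides of (\ref{nine}) have degree $9$.
\end{proof}

\section{Surgery calculations}

We write $\eta(f)\in[M',G/Cat]$ for the normal invariant of a homotopy
equivalence $f:M\to M'$, where $Cat=O$, $PL$ or $Top$. These sets are
groups under Whitney sum. We use the surgery exact sequence \cite{W},
\cite{KiS} and the following facts \cite{MM}, \cite{MS}, \cite{KiS}.
Here $\mathcal L$ is the total Hirzebruch class.

\begin{itemize}
\item[(a)] $PL/O$ is $6$-connected, and $Top/PL\simeq K(\Z/2,3)$.
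\item[(b)] For an odd prime $p$, the space $(G/PL)_{(p)}$ agrees through
dimension $2p-3$ with $\prod K(\Z_{(p)},4i)$. The equivalence is given by
classes $\ell_i$ such that $1+8\sum\ell_i$ is rationally the class
$\mathcal L$ of the underlying bundle. In the same range
$H^*(G/O;\Z_{(p)})$ is torsion free.
\item[(c)] $(G/Top)_{(2)}\simeq\prod_{i\ge1}K(\Z_{(2)},4i)\times K(\Z/2,4i-2)$.
The equivalence is given by classes $\ell_i$, related to $\mathcal L$ as
in (b), and by the Kervaire classes, which are additive under Whitney sum.
\end{itemize}

\subsection{The quotients of $SU(29)$}

\begin{lm}\label{large}
Let $p$ be an odd prime and $f:M\to M'$ a homotopy equivalence of closed
smooth manifolds of dimension less than $2p-3$. If
$f^*\mathcal L(M')=\mathcal L(M)$ in $H^*(M;\Z_{(p)})$, then $\eta(f)$
vanishes in $[M',G/PL]_{(p)}$.
\end{lm}

\begin{proof}
The Hirzebruch polynomials are $p$-integral in this range. By (b), the
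identity $1+8\sum\ell_i=\mathcal L$ holds on $G/O$ with coefficients in
$\Z_{(p)}$. The normal invariant lifts to $G/O$, and its underlying
bundle is the difference of the two tangent bundles. Hence all the
classes $\ell_i(\eta(f))$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $b_1,\dots,b_{29}\in\F_p$ be the weights of $1^{15}\oplus U$. Their
power sums vanish in degrees $1,\dots,13$, and $\sum b_i^{14}=14$. Up to
a trivial summand, the complexification of $TX'$ has weights $b_i-b_j$.
By the binomial theorem,
$$\sum_{i,j}(b_i-b_j)^r=0\quad(0<r<14),\qquad
\sum_{i,j}(b_i-b_j)^{14}=2\cdot29\cdot14\ne0 .$$
Newton's identities and Proposition \ref{heq} now show that $p_7(X')$ is
a nonzero multiple of $x^{14}$, and that all other Pontryagin classes of
positive degree vanish. So $X'$ is not parallelizable, and it is not
diffeomorphic to $X$.

The coefficient of $p_7$ in the seventh Hirzebruch polynomial is
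$$2^{14}(2^{13}-1)\,|B_{14}|/14!\,,\qquad B_{14}=7/6,$$
which lies in $p\Z_{(p)}$. Since $px=0$ and $x^{15}=0$, we get
$\mathcal L(X')=1=\mathcal L(X)$ with $p$-local coefficients. By Lemma
\ref{large}, the PL normal invariant of the map $f$ in Proposition
\ref{heq} vanishes at $p$. After inverting $p$ it is detected on the
covering space $SU$, where $f$ is homotopic to the identity. Thus
$\eta(f)=0$ in $[X',G/PL]$.

The group $Wh(C)$ is torsion free and has trivial involution. The
manifolds are oriented and of even dimension, so duality gives
$\tau(f)=-\overline{\tau(f)}$, and $f$ is simple. Finally
$L^s_{841}(\Z C)=0$, since $C$ has odd order \cite{B}. By the surgery
exact sequence, $f$ is homotopic to a PL homeomorphism.
\end{proof}

\subsection{Products with $S^3$}

\begin{lm}\label{product}
Let $f:M\to M'$ be a homotopy equivalence of closed oriented
$Cat$-manifolds of dimension at least five with $\eta(f)=0$. Then
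$M\times S^3$ and $M'\times S^3$ are $Cat$-isomorphic.
\end{lm}

\begin{proof}
Let $\Phi$ be a normal cobordism from $f$ to the identity. Let $Q$ be
$CP^2\#(S^1\times S^3)$ with an open disc removed. Then $\partial Q=S^3$
and $\chi(Q)=\chi(S^3)=0$. By the product formula for torsion,
$f\times\mathrm{id}_Q$ is a simple homotopy equivalence of pairs.

It follows that $\Phi\times S^3$ has a surgery obstruction in
$L^s_*(\Z\pi_1M')$, and that $\Phi\times Q$ is a null-bordism of this
surgery problem over $B\pi_1M'$. The obstruction is therefore zero
\cite[ch.\,9]{W}. Surgery on $\Phi\times S^3$ relative to the boundary
gives an $s$-cobordism.
\end{proof}

\begin{ex}\label{twelve}
Let $L=L^9(7;1,1,1,1,1)$ and $L'=L^9(7;2,3,3,3,3)$. Since
$2\cdot3^4\equiv1\pmod7$, there is a homotopy equivalence which is the
identity on $\pi_1$. Both spaces have $p_1=5x^2$, whereas $p_2(L)=3x^4$
and $p_2(L')=0$. The second Hirzebruch polynomial is $(7p_2-p_1^2)/45$,
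so Lemma \ref{large} applies with $p=7$. The group $[L',G/PL]$ is a
$7$-group. Hence the $12$-manifolds $L\times S^3$ and $L'\times S^3$ are
PL homeomorphic, and $p_2$ shows that they are not diffeomorphic.
Products with tori give examples in every higher dimension.
\end{ex}

\subsection{Normal invariants of lens spaces}

A fibre map $\alpha:S(E)\to S(E')$ of degree one between oriented sphere
bundles over a finite complex $Y$ determines a class
$[\alpha]\in[Y,G/O]$. If $\alpha$ only has odd degree $d$, we stabilize,
localize the fibres at $2$ and multiply by $d^{-1}$. This gives a class
$[\alpha]\in[Y,(G/O)_{(2)}]$; compare \cite{BM}. These classes are
natural in $Y$, and additive under composition and under fibrewise join.

The next lemma is standard. We choose the sign of $[\alpha]$ so that it
holds as stated.

\begin{lm}\label{ni}
Let a finite group $\Gamma$ act on a closed manifold $B$, and let $E,E'$
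be oriented $\Gamma$-vector bundles over $B$ with free actions on their
sphere bundles. Let $\alpha:S(E)\to S(E')$ be an equivariant fibre map of
degree one. Then the normal invariant of $\alpha/\Gamma$ is the class of
the fibre map induced by $\alpha$ between the pullbacks of $E$ and $E'$
to $S(E')/\Gamma$.
\end{lm}

\begin{proof}
Extend $\alpha$ radially. The normal map corresponding to $[\alpha]$ is
the transverse inverse image of a section of the pullback of $E'$. Take
the tautological section $v'\mapsto v'$. Its inverse image is
$$\{(v',v):\alpha(v)=v'\}/\Gamma\cong S(E)/\Gamma,$$
and the projection to $S(E')/\Gamma$ is $\alpha/\Gamma$.
\end{proof}

With $B$ a point, this gives
\begin{equation}\label{etaf}
\eta(f_{s,s'})=(s'-s)[\beta].
\end{equation}
For a complex line bundle $\lambda$ and odd $d>0$, let $a_d(\lambda)$ be
the class of the $d$th power map $S(\lambda)\to S(\lambda^d)$.

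\begin{prop}\label{top}
On each $L_s$, the class $[\beta]$ vanishes in $[L_s,G/Top]$, and
$2[\beta]$ vanishes in $[L_s,G/PL]$.
\end{prop}

\begin{proof}
Both groups are finite $2$-groups, so we may localize at $2$. The ninth
power map is a composite of two cubing maps. Therefore (\ref{nine}) says
that $[\beta]+a_3(\xi)+a_3(\xi^3)=2a_3(\xi)$, that is,
$$[\beta]=a_3(\xi)-a_3(\xi^3).$$
The two terms are pullbacks of one class on $CP^n$, along the
classifying maps of $\xi$ and $\xi^3$. These maps agree on mod $2$
cohomology. They also agree on $H^{4i}(-;\Z_{(2)})$, because
$(3x)^{2i}=9^ix^{2i}=x^{2i}$. By (c), the two terms are equal in
$[L_s,G/Top]$.

By (a), the kernel of $[L_s,G/PL]\to[L_s,G/Top]$ is a quotient of
$H^3(L_s;\Z/2)=\Z/2$. This gives the second statement.
\end{proof}

Formula (\ref{etaf}), Proposition \ref{top} and Lemma \ref{product}
prove part (1) of Theorem \ref{B} and the ``if'' half of part (2).

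\section{PL and smooth classification}

We now have to consider an arbitrary isomorphism between the products.
It need not be homotopic to a product map, so we first measure the
difference. Let $SG_4$ be the space of degree one self-maps of $S^3$. A
map $g:L_s\to SG_4$ is a fibre self-map of the trivial bundle, and so has
a class $[g]\in[L_s,G/O]$.

\begin{prop}\label{reduce}
Let $Cat=O$ or $PL$, and let $s\le s'$. If $L_s\times S^3$ and
$L_{s'}\times S^3$ are $Cat$-isomorphic, then there is a map
$g:L_s\to SG_4$ with
$$(s'-s)[\beta]=[g]\quad\text{in }[L_s,G/Cat].$$
\end{prop}

\begin{proof}
Let $\varphi=(\varphi_1,\varphi_2)$ be an isomorphism. Considering
$\pi_3$, we see that $\varphi_2$ has degree $\pm1$ on $S^3$. After a
reflection the degree is one. Then
$(y,v)\mapsto(y,\varphi_2(y,v))$ is a fibre homotopy self-equivalence of
$L_s\times S^3$ over $L_s$. Let $\gamma$ be a fibre homotopy inverse, and
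let $g:L_s\to SG_4$ be its adjoint.

The second coordinate of $\varphi\gamma$ is homotopic to the projection.
So $\varphi\gamma$ is homotopic to a map of the form
$h(y,v)=(h_1(y,v),v)$. Its restriction $f=h_1(-,v_0)$ to one fibre over
$S^3$ is a homotopy equivalence by the five lemma. By Lemma \ref{lens} we
may assume $f\simeq f_{s,s'}$, after composing $\varphi$ with complex
conjugation on $L_{s'}$ if necessary.

The map $h$ is transverse to $L_{s'}\times v_0$, with inverse image
$L_s\times v_0$. Hence $\eta(h)$ restricts to $\eta(f)$. On the other
hand $\eta(\varphi)=0$, so the composition formula for normal invariants
\cite{MTW} and Lemma \ref{ni} give
$$h^*\eta(h)=\gamma^*\eta(\gamma)=\mathrm{pr}_1^*[g].$$
Restricting to $L_s\times v_0$, we find $f^*\eta(f)=[g]$. Now use
(\ref{etaf}) and the fact that $[\beta]$ is pulled back from $B\Z/8$.
\end{proof}

We compare the two sides in complex $K$-theory. Put
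$R=\Z[\xi]/(\xi^8-1)$ and $t=\xi-1$. Then $K(L_s)=R/(t^n)$, and the
$6$-skeleton $Y$ of $L_s$ has $K(Y)=R/(t^4)$ \cite{A}. We localize these
rings at $2$. This loses nothing, since their reduced parts are finite
$2$-groups.

A fibre map between the sphere bundles of two complex vector bundles
pulls one Thom class back to a multiple of the other. We call the factor
its \emph{multiplier}. Multipliers are multiplicative under joins and
composites.

\begin{lm}\label{unstable}
The multiplier $u\in K(L_s)$ of any map $g:L_s\to SG_4$ satisfies
$4(u-1)=0$. In particular $u\equiv1\pmod{t^{n-14}}$.
\end{lm}

\begin{proof}
The map $g$ induces a self-map of the space $S^4\wedge(L_s)_+$ which
takes the Thom class $\mathcal U$ to $u\,\mathcal U$. It commutes with
the Adams operation $\psi^2$, and $\psi^2\mathcal U=4\,\mathcal U$. Hence
$4\psi^2(u)=4u$. Iterating gives $4u=4\psi^8(u)$, and $\psi^8(u)=1$
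because $\xi^8=1$ and $u$ has rank one.

From $(1+t)^8=1$ we get $t^8\in2tR$. Hence $t^{15}\in4tR$ and
$t^n\in4t^{n-14}R$. Since $R$ is torsion free, $4y\in t^nR$ implies
$y\in t^{n-14}R$.
\end{proof}

Up to a line bundle, the cubing map on $\lambda$ has multiplier
$\lambda^{-1}+1+\lambda$. By (\ref{nine}), the multiplier of $\beta$ is
therefore a power of $\xi$ times
$$\varepsilon=\frac{\xi^{-1}+1+\xi}{\xi^{-3}+1+\xi^3}
=\frac{3+w}{3+9w+6w^2+w^3},\qquad w=\xi+\xi^{-1}-2=\xi^{-1}t^2 .$$

\begin{lm}\label{mult}
Let $Z$ be $L_s$ or $Y$. If $r[\beta]=[g]$ in $[Z,G/O]$, with $r\ge0$ and
$g$ as in Lemma \ref{unstable}, then $\varepsilon^r=u$ in $K(Z)$.
\end{lm}

\begin{proof}
The hypothesis says that the $r$-fold join of $\beta$ is stably fibre
homotopic to the join of $g$ with an isomorphism of oriented real vector
bundles. The Thom classes of two $\mathrm{Spin}^c$ structures on one
oriented bundle differ by a line bundle, and every line bundle on $Z$ is
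a power of $\xi$. So $\varepsilon^r=\xi^ju$ for some $j$. Both
$\varepsilon$ and $u$ are $1$ modulo $t^2$. In $R/(t^2)$ we have
$\xi^j=1+jt$, and $t$ has order $8$. Hence $\xi^j=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
Let $r=s'-s\ge0$.

Suppose first that the products are PL homeomorphic. By (a), the map
$[Y,G/O]\to[Y,G/PL]$ is injective. Proposition \ref{reduce} and Lemma
\ref{mult} give $\varepsilon^r=u$ in $K(Y)$, and $u=1$ there by Lemma
\ref{unstable}. The group $\widetilde K(Y)$ is generated by $t,t^2,t^3$
with the defining relations
$$8t+28t^2+56t^3=0,\qquad 8t^2+28t^3=0,\qquad 8t^3=0 .$$
So $t^3$ has order $8$, and $8w=8t^2=4t^3$ has order exactly $2$. As
$w^2=0$ in $K(Y)$,
$$\varepsilon=1-\tfrac83w=1+4t^3,\qquad \varepsilon^r=1+4r\,t^3 .$$
Thus $r$ is even, which completes part (2).

Suppose next that the products are diffeomorphic and $r>0$. Then
$\varepsilon^r=u$ in $K(L_s)$, so $4(\varepsilon^r-1)=0$. Send $\xi$ to
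$\zeta=e^{2\pi i/8}$, and let $v$ be the valuation on $\Z_{(2)}[\zeta]$
with $v(\zeta-1)=1$ and $v(2)=4$. We obtain
$$8+v\bigl(\varepsilon(\zeta)^r-1\bigr)\ge n .$$
Now $\varepsilon(\zeta)=(1+\sqrt2)/(1-\sqrt2)=1-2\sqrt2\,(1+\sqrt2)$, so
$v(\varepsilon(\zeta)-1)=6$. This exceeds $v(2)$, and hence
$v(\varepsilon(\zeta)^r-1)=6+4e$, where $2^e$ is the largest power of $2$
dividing $r$. Since $r\le(n-1)/2$, it follows that
$$2^{e+1}+1\le n\le 14+4e .$$
These inequalities force $e\le3$ and $n\le26$, contrary to the
hypothesis. This proves part (3).
\end{proof}

\section{Homogeneous examples}

Let $k\ge3$, let $n>(k+3)2^{k-1}$ be odd, and let $N>n$ be an odd
multiple of $2^{k+1}$. For odd $d>0$ put
$$M_d=\bigl(S(n\xi)\times S(N\xi^d)\bigr)\big/(\Z/2^k).$$
The cyclic group acts by scalars on both factors, so $U(n)\times U(N)$
acts transitively on $M_d$ by isometries.

\begin{thm}\label{C}
The manifolds $M_d$ are all PL homeomorphic. Moreover $M_d$ and $M_e$ are
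diffeomorphic if and only if $d\equiv\pm e\pmod{2^k}$. Thus they
represent exactly $2^{k-2}$ diffeomorphism types.
\end{thm}

\begin{proof}
The manifold $M_d$ is the sphere bundle of $N\xi^d$ over the lens space
$L=S(n\xi)/(\Z/2^k)$.

Let $H$ be the Hopf bundle on $CP^n$, and let $\ell=\sum\ell_i(a_d(H))$.
The Kervaire classes of $2^ka_d(H)$ vanish by additivity. Its Hirzebruch
class is $(1+8\ell)^{2^k}$, which is $1$ modulo $2^{k+3}$. As $CP^n$ has
no torsion, all the classes $\ell_i(2^ka_d(H))$ are divisible by $2^k$,
and so they pull back to zero on $L$. By (c), $2^ka_d(\xi)$ vanishes in
$[L,G/Top]$. By (a), $Na_d(\xi)$ vanishes in $[L,G/PL]$.

Since $\widetilde{KO}(L)$ is a finite $2$-group, it follows that $N\xi^d$
and $N\xi$ are stably PL equivalent. Write $N\xi^d\cong E_d\oplus\R$,
where $E_d$ has rank $2N-1\ge\dim L+2$. In this range stably equivalent
block bundles are isomorphic \cite{RS}, so the disc bundles of $E_d$ and
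$E_1$ are PL homeomorphic. Their doubles are $M_d$ and $M_1$.

If $d\equiv\pm e$, the manifolds are isometric. Conversely, let
$\varphi:M_d\to M_e$ be a diffeomorphism. Composing it with a section
$L\to M_d$ and with the projection $M_e\to L$ gives a self-map of $L$
which is an isomorphism on $\pi_1$ and $\pi_{2n-1}$. If it induces
$z\mapsto z^c$, then $c^n\equiv\pm1\pmod{2^k}$. As $n$ is odd,
$c\equiv\pm1$.

The stable tangent bundle of $M_d$ is $n\xi\oplus N\xi^d$. Comparing the
complexified tangent bundles along the section, we get
$$N(\xi^d+\xi^{-d}-\xi^e-\xi^{-e})
=N\xi^{-d}(\xi^{d+e}-1)(\xi^{d-e}-1)=0$$
in $K(L)=\Z[\xi]/(\xi^{2^k}-1,(\xi-1)^n)$. Evaluate at a primitive
$2^k$th root of unity $\zeta$, with the valuation $v(\zeta-1)=1$. Then
$v(N)=(k+1)2^{k-1}$, and $v(\zeta^j-1)\le2^{k-1}$ whenever $\zeta^j\ne1$.
If $d\not\equiv\pm e$, the product has valuation at most
$(k+3)2^{k-1}<n$, which is impossible.
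\end{proof}

\end{document}
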